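# Spectral-projection determinantal processes are Markov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katori and Tanemura proved that noncolliding Brownian motion started from GUE is determinantal. They then attached a space-time determinantal process to a spectral projection of a general Sturm–Liouville operator, and left open whether it is Markov and whether it is Osada's diffusion. Both were later proved for the sine, Airy and Bessel kernels. We prove that the process exists and is Markov for every locally bounded potential, all separated boundary conditions and every Fermi level. Its equilibrium is always number rigid, and we compute its spectral gap. We identify it with Osada's dynamics for every semibounded Friedrichs realization, and for every potential on ℝ with $q\ge -C(1+|x|)^\alpha$, $\alpha<2$.

## 1. Introduction

### 1.1 Setting

Let $\Lambda=(\ell,r)$ be an open interval, bounded or not, and let $q$ be real, measurable and locally bounded on $\Lambda$. Let $H$ be any self-adjoint realization of $-d^2/dx^2+q$ in $L^2(\Lambda)$ with separated boundary conditions (none at a limit-point end). We do not assume that $H$ is bounded below. Put
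$$P=1_{(-\infty,0]}(H),\qquad Q=1-P.$$
Other Fermi levels are obtained by adding a constant to $q$. The extended kernel of [KT07, §6] is
$$\mathbb K(s,x;t,y)=\begin{cases}(e^{-(t-s)|H|}P)(x,y),&s\le t,\\ -(e^{-(s-t)|H|}Q)(x,y),&s>t.\end{cases}\tag{1.1}$$
It is continuous in $x,y$ by Lemma 3 below. Write $k_x=P(x,\cdot)\in L^2(\Lambda)$ and $\rho(x)=\|k_x\|^2$. Let $\mu$ be the determinantal point process with kernel $P$.

Configurations $\xi$ are integer-valued Radon measures on $\Lambda$, with the vague topology, and $\xi(f)=\int f\,d\xi$. The letters $I,J$ denote compact subintervals of $\Lambda$, and $\mathcal F_J$ is the σ-field generated by $\xi|_J$. A function $F$ is *local* if it is $\mathcal F_J$-measurable for some $J$. It is *smooth* if $F(\sum_{i\le n}\delta_{x_i})$ is smooth on $\Lambda^n$ for each $n$. Osada's form [O96] is
$$\mathcal E(F,G)=E_\mu\sum_{x\in\xi}\partial_xF\,\partial_xG,\tag{1.2}$$
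defined on the smooth local $F,G\in L^2(\mu)$ of finite energy.

### 1.2 What was known

The main theorem of [KT07], Theorem 4.1, says that $N$ noncolliding Brownian motions started from GUE form a determinantal process. In the variables $(\log t,\;x\sqrt{2/t})$ it says that the diffusion of (1.2) has the kernel (1.1) when $q=(x^2-4)/16-(N-1)/2$. For general $H$, that paper proves path continuity under a heat-kernel bound. In §7.2 it leaves open the Markov property and the equivalence with Osada's process.

To my knowledge, the best results since then for infinitely many particles are the following.

* Katori and Tanemura [KT11] proved the Markov property for the sine, Airy and Bessel kernels, that is, for $q$ equal up to a constant to $0$, $x$ or $(\nu^2-\frac14)x^{-2}$. Osada and Tanemura [OT] proved the strong Markov property and the equivalence with Osada's process for the same three kernels. These proofs use explicit entire functions and the explicit logarithmic interaction.
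* For Dyson's model, deterministic initial data are treated in [KT10] and, under essentially optimal conditions, by Assiotis and Li [AL]. These works do not concern general potentials.
* S. Osada [SO] constructs the diffusion of (1.2) for any point process with a logarithmic derivative. This does not identify its correlation functions.
* Number rigidity was proved for the sine kernel by Ghosh [G], for the Airy and Bessel kernels by Bufetov [B], and for de Branges kernels by Bufetov and Shirai [BS]. Suzuki [Su] proved that the sine dynamics has no spectral gap.

### 1.3 Results

**Theorem 1.** *Let $H$ be any operator as in §1.1.*

*(a) There is a stationary reversible process $(\Xi_t)_{t\in\mathbb R}$ with continuous paths whose multitime correlation functions are the determinants of (1.1).*

*(b) $\Xi$ is a Markov process.*

*(c) $\mu$ is number rigid: for each relatively compact Borel set $B\subset\Lambda$, the number $\xi(B)$ is almost surely a function of $\xi|_{\Lambda\setminus B}$.*

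*(d) If $P\ne0$, the transition semigroup $T_t$ of $\Xi$ satisfies $\|T_t-E_\mu\|_{L^2(\mu)\to L^2(\mu)}=e^{-\gamma t}$, where*
$$\gamma=\inf\operatorname{spec}(H|_{\operatorname{Ran}Q})-\sup\operatorname{spec}(H|_{\operatorname{Ran}P}).$$

The second theorem uses the following condition.

**(C)** There are an increasing $C^1$ diffeomorphism $\sigma:\Lambda\to\mathbb R$ with $\rho\sigma'\le1$, and a continuous real function $a$ on $\Lambda$, such that
$$\Theta(S):=\int_{|\sigma|\le S}\|\partial_xk_x-a(x)k_x\|^2dx\quad\text{satisfies}\quad \log(1+\Theta(S))=o(\sqrt S)\ \text{ as }S\to\infty.$$

**Theorem 2.** *The form (1.2) is always closable. Under (C), the semigroup of its closure $(\mathcal E,\mathcal D)$ is $T_t$. Condition (C) holds, at every Fermi level, in each of these cases:*

*(i) $H$ is bounded below and is the Friedrichs realization, on any interval;*

*(ii) $\Lambda=\mathbb R$ and $q(x)\ge-C(1+|x|)^\alpha$ for some $0\le\alpha<2$.*

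On $\Lambda=\mathbb R$, closability and the local bounds on the densities in §2 give a diffusion associated with $(\mathcal E,\mathcal D)$, by [O96]. Theorem 2 says that **this diffusion, started from $\mu$, is determinantal with kernel (1.1)**. In particular $\Xi$ then has a strong Markov realization.

This extends [KT07, Theorem 4.1], and the sine and Airy identifications in [OT], to all potentials in (ii). These include every bounded periodic, quasi-periodic or random potential. For example, a periodic potential with its Fermi level inside a gap between two bands gives an infinite system that relaxes exponentially, at a rate equal to the width of that gap.

Theorem 2 needs some hypothesis. For the Neumann Laplacian on $(0,1)$, $\Xi$ is one reflected Brownian particle, while the closure of (1.2) generates Brownian motion on the circle. The Bessel kernels with $-1<\nu<0$, which [OT] treats on the closed half-line, are covered by Theorem 1 but not by (i) or (ii).

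**Method.** We approximate by finite systems. The difficulty is that the evolution could depend on particles that escape to infinity in the limit. Two estimates exclude this: a variance bound with an absolute constant (Lemma 4), and a Hardy inequality for the drift (Lemma 7). Neither needs a formula for the interaction. The free-fermion viewpoint goes back to Spohn [Sp], and the passage from small variance to rigidity is due to Ghosh and Peres [GP].

## 2. Finite approximations and existence

We use standard Weyl theory [Te, Ch. 9] and the IMS identity
$$\|(\chi u)'\|^2+\int q\chi^2u^2=\int\chi^2u\,(-u''+qu)+\|\chi'u\|^2,\tag{2.1}$$
valid for real $u\in H^2_{\rm loc}$ and compactly supported Lipschitz $\chi$.

Take compact intervals $\Lambda_L\uparrow\Lambda$, and write $W(u,v)=uv'-u'v$. At a limit-circle end, the boundary condition of $H$ is $W(v,u)=0$ for a real solution $v$ of $-v''+qv=0$. Impose the same condition at the corresponding end of $\Lambda_L$. For a limit-point end, impose the Dirichlet condition. Extend the resulting operator by the identity on $L^2(\Lambda\setminus\Lambda_L)$.

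The elements of $D(H)$ that vanish near limit-point ends, and are multiples of $v$ near limit-circle ends, form a core. On this core the truncated operators converge to $H$, so they converge in the strong resolvent sense. Their spectral projections onto $(-\infty,\varepsilon]$ therefore converge strongly whenever $\varepsilon$ is not an eigenvalue of $H$. Replace $q$ by $q_L=q-\varepsilon_L$, with $\varepsilon_L\downarrow0$ chosen by a diagonal argument. We obtain operators $H_L$ with
$$P_L\to P,\qquad e^{-t|H_L|}\to e^{-t|H|}\qquad\text{strongly}.\tag{2.2}$$
An index $L$ always refers to $H_L$.

**Lemma 3.** *On each $I$, the map $x\mapsto k_x$ is $C^1$, and $k^L\to k$ in $C^1(I;L^2)$. In particular $1_IP_L\to1_IP$ in Hilbert–Schmidt norm. For fixed $s,t$, the kernel $\mathbb K$ is continuous and $\mathbb K_L\to\mathbb K$ locally uniformly.*

*Proof.* Let $E_n=1_{(-n-1,-n]}(H)$ for $n\ge0$. A unit vector $u\in\operatorname{Ran}E_n$ satisfies $Hu=-nu+w$ with $w\in\operatorname{Ran}E_n$ and $\|w\|\le1$. So (2.1) gives
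$$(n-1-\sup_{\operatorname{supp}\chi}|q|)\,\|\chi E_n\|^2\le\|\chi'E_n\|^2.$$
Iterating with nested cutoffs gives $\|1_IE_n\|\le C(1+n)^{-3}$. Summing over $n$, we get $\|-u''+qu\|_{L^2(I)}\le C\|u\|$ on $\operatorname{Ran}P$.

Hence $A=e^{-t|H|}P$, $t\ge0$, is bounded from $L^2$ to $H^2(I)$. The same is immediate for $A=e^{-t|H|}Q$, $t>0$. The bounds hold uniformly for the corresponding $A_L$ when $L$ is large.

Thus $(A_Lu)(x)=\langle a^L_x,u\rangle$, where $a^L$ is bounded in $C^{1,1/2}(I;L^2)$, and likewise for $A$. For $\varphi\in L^2(I)$ we have $\int\varphi(x)a_x^Ldx=A_L\varphi\to A\varphi$ in norm. With equicontinuity, this gives $a^L\to a$ in $C^1(I;L^2)$. Finally, $A^2$ has kernel $\langle a_x,a_y\rangle$. ∎

Let $\phi_1,\phi_2,\dots$ be the real normalized eigenfunctions of $H_L$ on $\Lambda_L$, with eigenvalues $e_1<e_2<\cdots$. Let $N=\operatorname{rank}P_L$ and $\Omega_L=(N!)^{-1/2}\det[\phi_i(x_j)]_{i,j\le N}$, so that $\mu_L$ has density $\Omega_L^2$. We use the following classical facts about finitely many particles.

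* $\Omega_L$ has no zero in the open Weyl chamber. The Doob transform
$$T^L_tF=\Omega_L^{-1}\,e^{t(e_1+\dots+e_N)}(e^{-tH_L})^{\otimes N}(F\Omega_L)$$
of the Karlin–McGregor semigroup [KM] defines a conservative $\mu_L$-symmetric diffusion.
* A bounded $F$ lies in its Dirichlet space exactly when $F\Omega_L$ lies in the form domain of the $N$-particle operator, a subspace of $H^1(\Lambda_L^N)$. On such functions the Dirichlet form is (1.2) with $\mu_L$ in place of $\mu$. This is the ground-state transform.
* The stationary process is determinantal with kernel $\mathbb K_L$, by the Eynard–Mehta theorem [BR].
* The Lyons–Zheng decomposition [FOT, §5.7] and the Burkholder inequality give, with an absolute constant $C$,
$$E_L|\Xi_t(f)-\Xi_0(f)|^4\le Ct^2E_L\big[\xi(f'^2)^2\big],\qquad f\in C_c^\infty(\Lambda).\tag{2.3}$$

**Proof of Theorem 1(a).** Restrict to $\{t_1,\dots,t_m\}\times J$. By Lemma 3 the $n$-point correlation functions $\rho^L_n$ converge uniformly, and by Hadamard's inequality they are bounded by $C^nn^{n/2}$. The Janossy densities are
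$$\sum_{p\ge0}\frac{(-1)^p}{p!}\int\rho^L_{n+p}(\,\cdot\,,y)\,dy.$$
Dominated convergence shows that

$$\text{the joint laws of }(\Xi_{t_i}|_J)_{i\le m}\text{ converge in total variation.}\tag{2.4}$$

The limits are consistent, stationary and reversible, and they have the required correlation functions. The bound (2.3) passes to the limit. Kolmogorov's criterion, applied to a countable dense family of $f$, gives vaguely continuous paths. ∎

Let $j_J$ denote the Janossy density of $\mu$ on $J$. At equal times the correlation functions are Gram determinants of the vectors $k_x$. The same series therefore shows that, for large $L$,
$$j^L_J\to j_J\ \text{ in }C^1(J^n),\qquad |j^L_J|+|\partial_ij_J^L|\le C_J^{\,n+1}\ \text{ on }J^n.\tag{2.5}$$

Define $T_t$ on $L^2(\mu)$ by $T_tG(\Xi_0)=E[G(\Xi_t)\mid\Xi_0]$. We do not yet know that it is a semigroup.

Let $G$ be bounded and local, and put $F_L=T_t^LG$ and $F=T_tG$. Write $F_{L,J}=E_L[F_L\mid\mathcal F_J]$ and $F_J=E_\mu[F\mid\mathcal F_J]$, choosing versions bounded by $\sup|G|$. Testing against bounded $\mathcal F_J$-measurable functions and using (2.4), we get
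$$F_{L,J}\to F_J\quad\text{weakly in }L^2(\mu).\tag{2.6}$$

## 3. A universal variance bound

For bounded real $f$ put
$$\mathcal V(f)=\|QfP\|_{HS}^2=\tfrac12\iint(f(x)-f(y))^2P(x,y)^2\,dx\,dy.$$
For compactly supported $f$ this equals $\operatorname{Var}_\mu\xi(f)$.

**Lemma 4.** *For every $I$ there is a continuous $f:\Lambda\to[0,1]$, equal to $1$ on $I$ and tending to $0$ at both ends of $\Lambda$, with $\mathcal V(f)\le121$.*

*Proof.* Let $I=[x_-,x_+]$ and $\varepsilon>0$. Let $\psi$ be the Weyl solution of $-\psi''+q\psi=i\varepsilon\psi$ on $[x_+,r)$. It is square integrable and satisfies the boundary condition at $r$. Normalize it in $L^2$ and extend it by zero. Define $\tilde\psi$ on $(\ell,x_-]$ in the same way. Put
$$g(x)=\int_x^r|\psi|^2,\qquad\tilde g(x)=\int_\ell^x|\tilde\psi|^2,\qquad f=g+\tilde g-1.$$
We show that this $f$ works when $\varepsilon$ is small.

Regard a bounded function $h$ as the bilinear form $\int huv$, and a kernel in $L^2(\Lambda^2)$ as a bilinear form in the usual way. For a form $B$, set
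$$(\lambda_1B)(u,v)=B(Hu,v),\qquad(\lambda_2B)(u,v)=B(u,Hv),\qquad\Delta=\lambda_1-\lambda_2.$$
On $L^2(\Lambda^2)$, $\lambda_1$ and $\lambda_2$ are the commuting self-adjoint operators $H\otimes1$ and $1\otimes H$. Identities between forms will be tested on real $u\in\operatorname{Ran}Q$ and $v\in\operatorname{Ran}P$ of bounded spectral support. On these pairs the constant function $1$ is the zero form.

We have $W(u,v)'=(Hu)v-u(Hv)$. Since the boundary conditions are separated, $W(u,v)$ tends to zero at each end. Hence
$$(\Delta g)(u,v)=\int|\psi|^2W(u,v),\qquad(\Delta1_{(\ell,x_+)})(u,v)=W(u,v)(x_+).\tag{3.1}$$
Green's formula gives
$$W(\psi,u)(x)=\int_x^r\psi\,(H-i\varepsilon)u\quad(x\ge x_+),\qquad W(\bar\psi,\psi)(x_+)=2i\varepsilon,\tag{3.2}$$
and the first formula holds for $v$ as well. Write $\Pi(x,y)=\bar\psi(x)\psi(y)=\Pi_1+i\Pi_2$ with $\Pi_1,\Pi_2$ real.

Insert the identity $\psi W(u,v)=uW(\psi,v)-vW(\psi,u)$ into (3.1) and use (3.2). This gives
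$$\Delta g=(\lambda_2-i\varepsilon)(1_{x<y}\Pi)-(\lambda_1-i\varepsilon)(1_{x>y}\bar\Pi).$$
Its real part is
$$\Delta g=\lambda_2(1_{x<y}\Pi_1)-\lambda_1(1_{x>y}\Pi_1)+\varepsilon\Pi_2.\tag{3.3}$$

Next evaluate the Plücker identity
$$W(\bar\psi,u)W(\psi,v)-W(\psi,u)W(\bar\psi,v)=W(\bar\psi,\psi)W(u,v)$$
at $x_+$. By (3.1) and (3.2) it reads $\operatorname{Im}[(\lambda_1+i\varepsilon)(\lambda_2-i\varepsilon)\Pi]=\varepsilon\Delta1_{(\ell,x_+)}$, that is,
$$\varepsilon\Pi_2=\Delta(1_{(\ell,x_+)}+\Pi_1)-\varepsilon^{-1}\lambda_1\lambda_2\Pi_2.\tag{3.4}$$

Add to (3.3) and (3.4) their mirror images for $\tilde\psi$. Use $g+\tilde g=1+f$ and $1_{(\ell,x_+)}+1_{(x_-,r)}=1+1_I$ almost everywhere. We obtain kernels $V_1,\dots,V_4$, each of $L^2$ norm at most $2$, with
$$\Delta f=\lambda_2V_1-\lambda_1V_2+\varepsilon V_3,\qquad\varepsilon V_3=\Delta(1_I+V_4)-\varepsilon^{-1}\lambda_1\lambda_2V_3.\tag{3.5}$$

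Project these kernels onto $\operatorname{Ran}Q\otimes\operatorname{Ran}P$, where $\Delta=|\lambda_1|+|\lambda_2|>0$. By Lemma 3, $X=Q1_IP$ is Hilbert–Schmidt, so it belongs to this space too. Define
$$Y=\frac{\lambda_2}{\Delta}V_1-\frac{\lambda_1}{\Delta}V_2+1_{\Delta>\varepsilon}\frac{\varepsilon}{\Delta}V_3+1_{\Delta\le\varepsilon}\Big(X+V_4-\frac{\lambda_1\lambda_2}{\varepsilon\Delta}V_3\Big).$$
Every multiplier here has modulus at most $1$, so $\|Y\|_{HS}\le10+\|1_{\Delta\le\varepsilon}X\|_{HS}$. As $X$ does not depend on $\varepsilon$, this is at most $11$ for small $\varepsilon$.

By (3.5), $\Delta(f-Y)=0$. So the bounded operator $D=QfP-Y$, compressed to any bounded spectral subspace, commutes with $H$. It therefore commutes with $P$. Since $D=QDP$, it vanishes. Thus $QfP=Y$. ∎

**Corollary 5.** *For every $I$, $\ \inf\{\mathcal V(f):f\in C_c(\Lambda),\ f=1\text{ on }I\}=0$.*

*Proof.* Take $I_n\uparrow\Lambda$ containing $I$, and $f_n$ from Lemma 4. The functions $h_n=(2f_n-1)_+$ have compact support, equal $1$ on $I_n$, and satisfy $\mathcal V(h_n)\le484$. The operators $Qh_nP$ tend strongly to $QP=0$ and are bounded in Hilbert–Schmidt norm. So they tend weakly to zero in the Hilbert–Schmidt space. By Mazur's lemma, suitable convex combinations tend to zero in norm. ∎

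**Proof of Theorem 1(c).** Let $B\subset I$ and let $f\in C_c(\Lambda)$ equal $1$ on $I$. Then $\xi(B)$ is at $L^2$ distance $\mathcal V(f)^{1/2}$ from $E_\mu\xi(f)-\xi(f1_{B^c})$, a function of $\xi|_{B^c}$. Apply Corollary 5. ∎

## 4. The Markov property

Let $g:\Lambda\to(0,1]$ be continuous and equal to $1$ outside a compact set, and put $G(\xi)=\prod_{x\in\xi}g(x)$. Such functions span a dense subspace of $L^2(\mu)$. Fix $t>0$ and let $F_L=T^L_tG$, so that $0\le F_L\le1$.

**Proposition 6.** $\displaystyle\lim_{J\uparrow\Lambda}\limsup_{L\to\infty}\|F_L-F_{L,J}\|_{L^2(\mu_L)}=0.$

*Proof.* **Step 1: $F_L\Omega_L$ is close to a local operator applied to $\Omega_L$.**

For $Z=Q_LZP_L$, put $\Omega_L[Z]=(1+Z)^{\otimes N}\Omega_L$. Taking Gram determinants gives
$$\langle\Omega_L[Z],\Omega_L[Z']\rangle=\det(1+Z^*Z').\tag{4.1}$$
For a bounded operator $R=1_IR1_I$ with $1+PRP$ invertible, set
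$$c(R)=\det(1+PRP),\qquad Z(R)=QRP(1+PRP)^{-1}.$$
By Lemma 3, $c_L(R)\to c(R)$, and $Z_L(R)\to Z(R)$ in Hilbert–Schmidt norm. Since $(1+R)P_L=(1+Z_L(R))(1+P_LRP_L)P_L$, we have
$$(1+R)^{\otimes N}\Omega_L=c_L(R)\,\Omega_L[Z_L(R)].\tag{4.2}$$
Take $R=g-1$ and apply the definition of $T^L_t$. This gives
$$F_L\Omega_L=c_L(g-1)\,\Omega_L[Z_{L,t}],\qquad Z_{L,t}=e^{-t|H_L|}Z_L(g-1)e^{-t|H_L|}.\tag{4.3}$$
By (2.2), $Z_{L,t}\to Z_t:=e^{-t|H|}Z(g-1)e^{-t|H|}$ in Hilbert–Schmidt norm.

Approximate $Z_t$ in that norm by a finite-rank $Z'=QZ'P$. For large $I$, the operator $R=1_IZ'1_I$ is close to $Z'$ in trace norm. Then $c(R)$ is close to $1$ and $Z(R)$ is close to $Z_t$. Given $\delta>0$, (4.1)–(4.3) let us fix $I$ and $R$ so that $A=c(g-1)(1+R)^{\otimes N}$ satisfies
$$\limsup_L\|(F_L-A)\Omega_L\|\le\delta.\tag{4.4}$$
The operator $A$ acts only on the coordinates lying in $I$, and it preserves their number. On antisymmetric tensors of any order its norm is at most $M=c(g-1)e^{\|R\|_{\rm tr}}$, which is independent of $L$.

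**Step 2: given the particles around $I$, the state nearly factorizes.**

Let $f\in C_c(\Lambda)$ equal $1$ on $I$, and let $J\supset\operatorname{supp}f$. Split a configuration into its parts $\alpha,\beta,\zeta$ in $I$, $J\setminus I$ and $J^c$.

Fix $\beta$. As a function of the remaining coordinates, $\Omega_L$ is a multiple $\Omega^\beta$ of a Slater determinant $u_1\wedge\dots\wedge u_m$ in $L^2(I\cup J^c)$. Its normalized square is the conditional density given $\beta$. Choose the orthonormal $u_i$ to diagonalize the compression of $1_I$ to their span. Then
$$u_i=\sqrt{p_i}\,v_i+\sqrt{1-p_i}\,w_i,$$
where the $v_i$ that occur are orthonormal in $L^2(I)$, and the $w_i$ that occur are orthonormal in $L^2(J^c)$.

Expanding the wedge product writes $\Omega^\beta$ as an orthogonal sum of products of a function of $\alpha$ and a function of $\zeta$. It also shows that, given $\beta$, the number $\xi(I)$ is distributed as a sum of independent Bernoulli($p_i$) variables. The largest term, $\tilde\Omega=\varphi(\alpha)\omega(\zeta)$, carries the fraction
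$$\prod_i\max(p_i,1-p_i)\ge1-2\sum_i p_i(1-p_i)$$
of the squared norm. Therefore
$$\|\Omega^\beta-\tilde\Omega\|^2\le2\operatorname{Var}_L(\xi(I)\mid\beta)\,\|\Omega^\beta\|^2.\tag{4.5}$$

Let $h(\alpha)$ be the point of $[0,1]$ nearest to $(A\varphi)(\alpha)/\varphi(\alpha)$, and put $h=0$ where $\varphi=0$. Since $0\le F_L\le1$, we have $|(F_L-h)\tilde\Omega|\le|(F_L-A)\tilde\Omega|$ pointwise. Hence
$$\|(F_L-h)\Omega^\beta\|\le\|(F_L-A)\Omega^\beta\|+(2+M)\|\Omega^\beta-\tilde\Omega\|.$$
Among functions of $\alpha$, the left side is minimized by $F_{L,J}(\cdot,\beta)$, so we may replace $h$ by it. Now use (4.5) and integrate over $\beta$. Since $\xi(f)-\xi(I)$ is a function of $\beta$,
$$E_L\operatorname{Var}_L(\xi(I)\mid\beta)\le\operatorname{Var}_L\xi(f)\to\mathcal V(f).$$
With (4.4) we get
$$\limsup_L\|F_L-F_{L,J}\|_{L^2(\mu_L)}\le\delta+(2+M)\sqrt{2\mathcal V(f)}.$$
Corollary 5 makes the last term arbitrarily small. ∎

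**Proof of Theorem 1(b).** Let $B$ be a local function of $\Xi_{t_1},\dots,\Xi_{t_m}$, where all $t_i\le0$, with $|B|\le1$. The finite system is Markov, so
$$\big|E_L[B\,G(\Xi_t)]-E_L[B\,F_{L,J}(\Xi_0)]\big|\le\|F_L-F_{L,J}\|_{L^2(\mu_L)}.$$
By (2.4) and (2.6), the two expectations converge to $E[B\,G(\Xi_t)]$ and $E[B\,F_J(\Xi_0)]$, where $F=T_tG$. Let $J\uparrow\Lambda$. Proposition 6 and martingale convergence give
$$E[B\,G(\Xi_t)]=E[B\,(T_tG)(\Xi_0)].$$
By density and stationarity, this is the Markov property. So $T_t$ is a self-adjoint Markov semigroup, and it is strongly continuous because the paths are continuous. ∎

**Proof of Theorem 1(d).** By (4.1), (4.3) and (2.4),
$$\langle G,T_tG\rangle=(E_\mu G)^2\det(1+Z_{t/2}^*Z_{t/2}),\qquad\|Z_{t/2}\|_{HS}^2\le e^{-\gamma t}\|Z_0\|_{HS}^2.$$
Thus $\langle G,T_tG\rangle-(E_\mu G)^2=O(e^{-\gamma t})$. The spectral measure of $G-E_\mu G$ for the nonnegative generator is therefore carried by $[\gamma,\infty)$. By density, $\|T_t-E_\mu\|\le e^{-\gamma t}$.

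Conversely, let $E_+\le Q$ and $E_-\le P$ be the spectral projections for the energies within $\eta>0$ of the two edges defining $\gamma$. Both are nonzero. For $f\in C_c(\Lambda)$, (1.1) gives
$$\operatorname{Cov}(\Xi_0(f),\Xi_t(f))=\|e^{-t|H|/2}QfPe^{-t|H|/2}\|_{HS}^2\ge e^{-(\gamma+2\eta)t}\|E_+fE_-\|_{HS}^2.$$
Suppose $E_+fE_-=0$ for all $f$. Take a nonzero $v\in\operatorname{Ran}E_-$ and an open interval on which $v\ne0$. Every element of $\operatorname{Ran}E_+$ then vanishes on that interval. This contradicts the eigenfunction expansion, because a nontrivial solution of the differential equation cannot vanish on an interval. So the spectral gap is at most $\gamma+2\eta$, for every $\eta>0$. ∎

## 5. A Hardy inequality for the drift

A *field* is a function $v(x,\xi)$ defined for $x\in\xi$. Let $\mathcal T$ be the Hilbert space of fields with inner product $\langle v,w\rangle=E_\mu\sum_{x\in\xi}vw$. Thus $\mathcal E(F,G)=\langle\nabla F,\nabla G\rangle$, where $\nabla F=(\partial_xF)_{x\in\xi}$.

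Let $\mathcal T_J$ consist of the fields that vanish for $x\notin J$ and depend only on $x$ and $\xi|_J$. The orthogonal projection $\pi_J$ onto $\mathcal T_J$ multiplies by $1_J(x)$ and takes a conditional expectation. As $J\uparrow\Lambda$, $\pi_J\to1$ strongly.

Define
$$b_L=\partial_x\log\Omega_L^2,\qquad b_L^J=1_J\,\partial_x\log j_J^L,\qquad b^J=1_J\,\partial_x\log j_J.$$
Differentiation under the integral sign shows that $\pi^L_Jb_L=b_L^J$. Likewise, by (2.5), $\pi_Jb^{J'}=b^J$ for $J\subset J'$.

**Lemma 7.** *If $J\subset\operatorname{int}\Lambda_L$ and $\chi$ is Lipschitz with support in $J$, then*
$$\|\chi(b_L-b_L^J)\|_L^2\le4\int\chi'^2\rho_L.$$

*Proof.* For an antisymmetric Lipschitz function $\Phi$ of $n$ variables, put
$$\mathcal H[\Phi]=\sum_{i=1}^n\int\Big(|\partial_i(\chi(x_i)\Phi)|^2+q_L(x_i)\chi(x_i)^2\Phi^2\Big).$$
The Pauli bound says that $n\int|\langle u,\Phi(\cdot,y)\rangle|^2dy\le\|u\|^2\|\Phi\|^2$ for every $u\in L^2$. Expand in eigenfunctions, drop the terms with $e_m>0$, and apply this bound to the rest:
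$$\mathcal H[\Phi]=\sum_me_m\,n\!\int|\langle\chi\phi_m,\Phi(\cdot,y)\rangle|^2dy\ \ge\ e_\chi\|\Phi\|^2,\qquad e_\chi:=\sum_{m\le N}e_m\|\chi\phi_m\|^2.$$
On the other hand, (2.1) gives $\mathcal H[\Omega_L]=e_\chi+\int\chi'^2\rho_L$.

On $J^n$, the function $(j^L_J/n!)^{1/2}$ is a constant times the $L^2$ norm of $\Omega_L$ in the remaining variables over $J^c$. So it is Lipschitz and vanishes on the diagonals. Let $\Phi_n$ be its antisymmetric extension from the Weyl chamber. Then $\sum_n\|\Phi_n\|^2=1$, and therefore
$$\mathcal H[\Omega_L]-\sum_n\mathcal H[\Phi_n]\le\int\chi'^2\rho_L.$$
The potential terms on the left cancel, leaving
$$\|\chi'+\tfrac12\chi b_L\|_L^2-\|\chi'+\tfrac12\chi b_L^J\|_L^2.$$
The second field is the projection of the first under $\pi^L_J$. By Pythagoras, the difference is $\frac14\|\chi(b_L-b_L^J)\|_L^2$. ∎

For any continuous $a$ we also have
$$\|1_J(b_L-2a)\|_L^2=4\sum_{m\le N}\int_J(\phi_m'-a\phi_m)^2=4\int_J\|\partial_xk^L_x-ak_x^L\|^2dx.$$
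Project this bound and Lemma 7 by $\pi^L_{J'}$, where $J'\supset J$. Let $L\to\infty$, using Lemma 3, (2.5) and Fatou's lemma. The martingale $(1_Jb^{J'})_{J'\uparrow\Lambda}$ is then bounded in $\mathcal T$, so it converges. The limits define a field $b$ with $\pi_Jb=b^J$ and
$$\|\chi(b-b^J)\|^2\le4\int\chi'^2\rho\qquad(\operatorname{supp}\chi\subset J),\tag{5.1}$$
$$\|1_J(b-b^J)\|^2\le\|1_J(b-2a)\|^2\le4\int_J\|\partial_xk_x-ak_x\|^2dx.\tag{5.2}$$

**Weak gradients.** Let $\varphi\in C_c^\infty((\operatorname{int}J)^n)$ be symmetric in its last $n-1$ variables. The associated *test field* is $v(x,\xi)=\varphi(x,\xi|_J-\delta_x)$ if $x\in J$ and $\xi(J)=n$, and $v=0$ otherwise. Let $v'$ be the field associated with $\partial_1\varphi$. We say that $F\in L^2(\mu)$ has *weak gradient* $D\in\mathcal T$ if
$$\langle D,v\rangle=-E_\mu\Big[F\sum_{x\in\xi}(v'+bv)\Big]\quad\text{for all test fields }v.\tag{5.3}$$
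Test fields span a dense subspace of $\mathcal T$, and the sum in (5.3) lies in $L^2(\mu)$. So the weak gradient is unique and is a closed operator.

A smooth local $F\in L^2(\mu)$ of finite energy has weak gradient $\nabla F$. Indeed, we may replace $b$ by $b^{J'}$ for large $J'$ and integrate by parts against $j_{J'}$. Hence (1.2) is closable, which is the first claim of Theorem 2.

## 6. Identification with Osada's form

Assume (C). Put $J_u=\{|\sigma|\le u\}$, and abbreviate $\pi_{J_u},b^{J_u},j_{J_u},F_{J_u}$ to $\pi_u,b^u,j_u,F_u$. For $0<d\le u$, the function $\chi=\min(1,(u-|\sigma|)_+/d)$ has $\int\chi'^2\rho\le2/d$, because $\rho\sigma'\le1$. So (5.1) and Lemma 7 give
$$\|1_{J_{u-d}}(b-b^u)\|^2\le\frac8d,\qquad\limsup_L\|1_{J_{u-d}}(b_L-b_L^u)\|_L^2\le\frac8d.\tag{6.1}$$

Let $\mathcal L$ be the class of bounded local $B$ such that $|B(\xi+\delta_x)-B(\xi+\delta_y)|\le C_B|x-y|$ for all $\xi,x,y$. Mollifying every particle position independently produces smooth local approximations with uniformly bounded partial derivatives. By dominated convergence, $\mathcal L\subset\mathcal D$.

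**Proposition 8.** *If $F$ is bounded and has weak gradient $D$, there are $B_n\in\mathcal L$ with $B_n\to F$ in $L^2(\mu)$ and $\nabla B_n\to D$ in $\mathcal T$. In particular $F\in\mathcal D$, and $\mathcal L$ is dense in $\mathcal D$.*

*Proof.* Assume $|F|\le1$. The function $F_u$ can jump when a particle crosses $\partial J_u$, so we will average over $u$. Write $\operatorname{Av}=S^{-1}\int_S^{2S}du$, with $S\ge1$.

**Step 1: the gradient of $F_u$.** By (5.3), on each cube $J_u^n$ the function $F_uj_u$ lies in $H^1$, with gradient $\pi_u(D+Fb)\,j_u$. So on $\{j_u>0\}$ the gradient of $F_u$ is
$$D_u=\pi_uD+R_u,\qquad R_u=\pi_u\big(F(b-b^u)\big).$$

**Step 2: $\operatorname{Av}R_u\to0$ as $S\to\infty$.** Split $R_u$ according to the value of $u-|\sigma(x)|\in[0,2S]$. For fixed $x$, the condition $d\le u-|\sigma(x)|<2d$ confines $u$ to an interval of length $d$. By Cauchy–Schwarz and (6.1),
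$$\big\|\operatorname{Av}\big(R_u1_{d\le u-|\sigma|<2d}\big)\big\|^2\le\frac d{S^2}\int_S^{2S}\frac8d\,du=\frac8S.$$
In the same way, (5.2) gives
$$\big\|\operatorname{Av}\big(R_u1_{u-|\sigma|<d_0}\big)\big\|^2\le\frac{4d_0\Theta(2S)}{S}.$$
Take $d_0=(1+\Theta(2S))^{-1}$ and sum over $d=2^id_0\le2S$. By (C),
$$\|\operatorname{Av}R_u\|\le CS^{-1/2}\log\big(4S(1+\Theta(2S))\big)\to0.$$
Consequently $\operatorname{Av}F_u\to F$ and $\operatorname{Av}D_u\to D$.

**Step 3: smoothing for fixed $u$.** Fix $S$. Let $\mathcal G$ be the class of functions of finite configurations in $J_{2S}$ that are bounded by $1$, are $C^1$ on every cube $J_{2S}^n$, and vanish for all large $n$. We claim that for each $u\in[S,2S]$ and $\eta>0$ there is $g\in\mathcal G$ with
$$\|g(\xi|_{J_u})-F_u\|+\|1_{J_u}\nabla g(\xi|_{J_u})-D_u\|<\eta.\tag{6.2}$$

First discard the cubes with large $n$. Let $\vartheta$ be smooth with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. On each remaining cube, $F_u\vartheta(j_u/\delta)$ lies in the unweighted space $H^1$. Its gradient differs from $\vartheta(j_u/\delta)D_u$ by at most $C|b^u|1_{\delta\le j_u\le2\delta}$, which tends to zero in $\mathcal T$ as $\delta\to0$. Finally, reflect across the faces of the cube and mollify. Since $j_u$ is bounded on each cube, this proves the claim.

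The class $\mathcal G$ has a countable $C^1$-dense subset. Let $g_u$ be its first member satisfying (6.2); this is a measurable choice. By (5.2), $\|D_u\|$ is bounded on $[S,2S]$. So after replacing $g_u$ by $0$ on a set of $u$ of small measure, we may assume that $g_u$ takes finitely many values and that the average of the left side of (6.2) is below $2\eta$.

**Step 4: averaging removes the jumps.** Put $B(\xi)=\operatorname{Av}g_u(\xi|_{J_u})$. Then
$$B(\xi+\delta_x)=\operatorname{Av}\Big[1_{u\ge|\sigma(x)|}\,g_u(\xi|_{J_u}+\delta_x)+1_{u<|\sigma(x)|}\,g_u(\xi|_{J_u})\Big].$$
Thus $B\in\mathcal L$, and almost everywhere
$$\big|\nabla B-\operatorname{Av}\big(1_{J_u}\nabla g_u(\xi|_{J_u})\big)\big|\le\frac2S\,\sigma'(x)\,1_{S\le|\sigma(x)|\le2S}.$$
The squared $\mathcal T$-norm of the right side is at most $8/S$. Letting $\eta\to0$ and $S\to\infty$ proves the approximation.

By truncation, bounded smooth local functions of finite energy are dense in $\mathcal D$. They have weak gradients, so $\mathcal L$ is dense too. ∎

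**Proof that $T_t$ is the semigroup of $(\mathcal E,\mathcal D)$.** Let $G$ be local with $|G|\le1$, and put
$$F_L=\int_0^\infty e^{-t}T^L_tG\,dt,\qquad F=\int_0^\infty e^{-t}T_tG\,dt.$$
Then $|F_L|\le1$, $|F|\le1$, $\|\nabla F_L\|_L\le1$, and (2.6) holds for these functions. The resolvent equation of the finite system reads
$$\langle\nabla F_L,\nabla B\rangle_L+E_L[F_LB]=E_L[GB],\qquad B\in\mathcal L.\tag{6.3}$$

For bounded $v\in\bigcup_J\mathcal T_J$, (2.5) gives $\|v\|_L\to\|v\|$. By separability and a diagonal argument, there are a subsequence and $D\in\mathcal T$ such that $\langle\nabla F_L,v\rangle_L\to\langle D,v\rangle$ for all such $v$.

We show that $D$ is the weak gradient of $F$. For a test field $v$, integration by parts in the finite system gives
$$\langle\nabla F_L,v\rangle_L=-E_L\Big[F_L\sum_x(v'+b_Lv)\Big].$$
For large $u$, (6.1) with $d=u/2$ shows that replacing $b_L$ by $b_L^u$ costs $O(u^{-1/2})$ in the limit $L\to\infty$. After this replacement the right side is
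$$-\sum_n\frac1{n!}\int_{J_u^n}F_{L,J_u}\sum_{i=1}^n\big(v'\,j^L_u+v\,\partial_ij_u^L\big),$$
where $v$ and $v'$ are evaluated at the particle $x_i$. By (2.5) and (2.6), this converges to $-E_\mu[F\sum_x(v'+b^uv)]$. Here we used that $\nabla j_u=0$ almost everywhere on $\{j_u=0\}$. Letting $u\to\infty$ gives (5.3).

By Proposition 8, $F\in\mathcal D$ and $\nabla F=D$. Passing to the limit in (6.3) gives
$$\mathcal E(F,B)+E_\mu[FB]=E_\mu[GB]$$
for all $B\in\mathcal L$, hence for all $B\in\mathcal D$. So $(\mathcal E,\mathcal D)$ and $T_t$ have the same resolvent at $1$ on a dense set of $G$. They therefore have the same generator. ∎

## 7. Verification of condition (C)

**Case (i).** Choose $M\ge1$ with $H+M\ge1$. The Friedrichs realization is characterized by principal solutions [NZ]. So $\mathsf G=(H+M)^{-1}$ has kernel $u_-(x\wedge y)\,u_+(x\vee y)$, where $u_\pm$ are positive solutions of $-u''+(q+M)u=0$ satisfying
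$$u_-'u_+-u_-u_+'=1,\qquad u_-/u_+\to0\text{ at }\ell,\qquad u_-/u_+\to\infty\text{ at }r.$$
Take $\sigma=M^{-1}\log(u_-/u_+)$ and $a=u_+'/u_+$. From $P\le M\mathsf G$ we get $\rho\le Mu_-u_+=1/\sigma'$.

Any $v\in\operatorname{Ran}P$ equals $\mathsf Gw$ with $\|w\|\le M\|v\|$, and differentiation gives
$$v'(x)-a(x)v(x)=u_+(x)^{-1}\int_x^ru_+w.$$
Also, $\mathsf G^2\le\mathsf G$ implies $u_-(x)^2\int_x^ru_+^2\le u_-(x)u_+(x)$. Therefore
$$\|\partial_xk_x-ak_x\|^2\le\frac{M^2}{u_+(x)^{2}}\int_x^ru_+^2\le\frac{M^2}{u_-(x)u_+(x)}=M^3\sigma'(x).$$
Thus $\Theta(S)\le2M^3S$.

**Case (ii).** Let $R\ge1$, and let $\chi$ be Lipschitz with $0\le\chi\le1$ and support in $[-2R,2R]$. We claim that
$$cR^{-2}\Big(\int\chi^2\rho\Big)^3\le\int\|\partial_x(\chi k_x)\|^2dx\le\int(\chi'^2-q\chi^2)\rho.\tag{7.1}$$
For the upper bound, sum (2.1) over $\phi_1,\dots,\phi_N$, use $e_m\le0$, and let $L\to\infty$. For the lower bound, expand in the Dirichlet sine basis $(s_i)_{i\ge1}$ of $[-2R,2R]$. The middle term equals $\sum_i(\pi i/4R)^2w_i$, where $w_i=\|P\chi s_i\|^2\in[0,1]$ and $\sum_i w_i=\int\chi^2\rho$. Such weights satisfy $\sum_i i^2w_i\ge\frac13(\sum_i w_i)^3$.

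Let $m(R)=\int_{-R}^R\rho$ and $R_i=(2-2^{-i})R$ for $i\ge0$. Apply (7.1) to the piecewise linear cutoff between $R_i$ and $R_{i+1}$. This gives
$$m(R_i)^3\le C4^iR^{2+\alpha}\,m(R_{i+1}).$$
Since $m(2R)<\infty$, iteration yields $m(R)\le CR^{1+\alpha/2}$. Then (7.1) gives
$$\int_{-R}^R\|\partial_xk_x\|^2dx\le CR^{1+3\alpha/2}.$$

Take $a=0$ and $\sigma(x)=\int_0^x(1+\rho)^{-1}$. By Cauchy–Schwarz,
$$|\sigma(x)|\ge\frac{x^2}{|x|+m(|x|)}\ge c|x|^{1-\alpha/2}\qquad(|x|\ge1).$$
So $\sigma$ maps onto $\mathbb R$, and $\Theta$ grows at most polynomially. This completes the proof of Theorem 2. ∎
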